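\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{{\boldsymbol{Z}}}
\newcommand{\Q}{{\boldsymbol{Q}}}
\newcommand{\R}{{\boldsymbol{R}}}
\newcommand{\PP}{{\boldsymbol{P}}}
\newcommand{\ee}{{\mathbf{e}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\head}[1]{\par\bigskip\noindent\underline{#1}\par\nobreak\bigskip}

\begin{document}
\title{The Exact Unbroken Groups and the Vacua of the Schematic Model of Gauged S-Duality Breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all real M\"obius transformations that carry one Dedekind $\eta$ quotient to another, and hence the exact symmetry group in $PSL(2,\R)$ of every $\eta$ quotient. We then solve the self-consistency problem of Konishi's schematic model of gauged S-duality breakdown for all subgroups of finite index in the modular group. The vacua are exactly the groups $\Gamma_0(N)$, and a divisibility condition decides which of them fix the state itself rather than its ray. Under the original requirements on the weight and the index, exactly two vacua of the latter kind exist. Their levels are $14$ and $15$.
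\end{abstract}
\maketitle

In Konishi's schematic model, the unbroken phase of gauged S-duality is represented by Ramanujan's function $\Delta=\eta^{24}$, where
\begin{equation}
\eta(\tau)=q^{1/24}\prod_{\ell=1}^\infty(1-q^\ell)\;,\qquad q=\ee(\tau)=e^{2\pi i\tau}\;.
\end{equation}
A broken phase is labelled by a subgroup $\Gamma$ of the modular group.\cite{K} Let $h_1,\dots,h_t$ be the widths of its cusps. If we write $q$ for the variable of the model and $q^h$ for its $h$-th tensor power, the proposed state is
\begin{equation}
\psi_\Gamma(\tau)=\prod_{i=1}^t\eta(h_i\tau)\;.\label{eq:state}
\end{equation}
Its weight is $t/2$, and $\mu=\sum_ih_i$ is the index of $\Gamma$. The model asks for a congruence group of index $24n$ whose state has weight $2n$, and it writes the state down for $\mu=24$.

The central assertion of \cite{K} is that the symmetry group of $\psi_\Gamma$ is $\Gamma$ again. This is a self-consistency equation for $\Gamma$, and no solution with $\Gamma$ a proper subgroup is exhibited there. In this note we solve it for every index and weight, without assuming that $\Gamma$ is a congruence group. For this purpose we find all the symmetries of an arbitrary $\eta$ quotient, including those outside the modular group.

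Much is known about transformations that such a function does admit. Newman and Ligozat gave conditions for modularity on $\Gamma_0(N)$,\cite{N,L} and Zhu classified the resulting multiplier systems.\cite{Zhu} The actions of the Atkin-Lehner involutions and of $\tau\mapsto\tau+1/2$ are classical,\cite{AL,Koh} and Conway and Norton listed the groups of the quotients occurring in moonshine.\cite{CN} In string theory, Persson and Volpato identified Atkin-Lehner transformations of $\eta$ quotients with S-dualities of CHL models.\cite{PV} Closest to Eq.(\ref{eq:state}) is the work of He and McKay, who matched four of the multiplicative $\eta$ products of \cite{DKM} with the cusp widths of groups of index $24$.\cite{HM} We know of no earlier proof that a list of transformations is complete for all $\eta$ quotients, and of no earlier solution of the self-consistency equation.

We fix the terminology. Matrices of positive determinant are taken modulo scalars, so that $\Gamma_0(N)\subset PSL(2,\Z)$. An {\it $\eta$ quotient} is a finite product
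\begin{equation}
f(\tau)=\prod_{h\ge1}\eta(h\tau)^{r_h}\;,\qquad r_h\in\Z\ \text{not all zero}\;,
\end{equation}
of weight $k=\frac12\sum r_h$. It is an {\it $\eta$ product} if all $r_h\ge0$. Its {\it level} $N$ is the least common multiple of the $h$ with $r_h\ne0$, and it is {\it primitive} if these $h$ have no common factor. For $g=\mat{*}{*}{c}{d}$ put $f|g=(c\tau+d)^{-k}f(g\tau)$. The sign $\doteq$ means equality up to a nonzero constant. A {\it duality} from $f$ to a quotient $f'$ of the same weight is an element $g\in PSL(2,\R)$ with $f|g\doteq f'$. The dualities from $f$ to itself form the {\it unbroken group} $\Sigma(f)$, which contains $\Gamma_0(N)$.

Write $T^x=\mat1x01$, and write $Q\,\|\,N$ if $Q\mid N$ and $(Q,N/Q)=1$. Three kinds of dualities will occur.
\begin{enumerate}
\item For $Q\,\|\,N$, the Atkin-Lehner matrix $W_Q=\mat{Q\alpha}{\beta}{N\gamma}{Q\delta}$, with $\alpha,\beta,\gamma,\delta\in\Z$ and determinant $Q$, exchanges $r_h$ with $r_{Qh/(Q,h)^2}$ for $h\mid N$.
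\item The shift $T^{1/2}$ acts for every odd $u$ by
\begin{equation}
(r_u,r_{2u},r_{4u})\longmapsto(-r_u,\ r_{2u}+3r_u,\ r_{4u}-r_u)\;,\label{eq:two}
\end{equation}
and leaves the other exponents unchanged.
\item Suppose that
\begin{equation}
9\,\|\,N\quad\text{and}\quad r_u=r_{9u}\ \text{ whenever }3\nmid u\;.\label{eq:nine}
\end{equation}
Then $V=T^{1/3}W_9T^{-1/3}$ acts for every such $u$ by
\begin{equation}
(r_u,r_{3u},r_{9u})\longmapsto(-r_u,\ r_{3u}+4r_u,\ -r_{9u})\;.\label{eq:three}
\end{equation}
The matrix $V$ is known as an involution of modular curves.\cite{FH,BKS}
\end{enumerate}

We call a primitive quotient {\it reduced} unless $4\,\|\,N$ and $r_u=r_{4u}$ for all odd $u$. In the excluded case Eq.(\ref{eq:two}) gives a primitive quotient whose level is not divisible by $4$. Every quotient therefore becomes reduced after a rescaling of $\tau$ and at most one shift $T^{1/2}$, and it suffices to find the dualities between reduced quotients.

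Let $G_N$ be the group generated by $\Gamma_0(N)$, the $W_Q$ and, if $4\mid N$, the shift $T^{1/2}$.

\begin{theorem}\label{th:dual}
Let $f$ be a reduced $\eta$ quotient of level $N$. The set of all $g\in PSL(2,\R)$ which are dualities from $f$ to some reduced quotient is $G_N\cup VG_N$ if Eq.(\ref{eq:nine}) holds, and is $G_N$ otherwise. The reduced quotients obtained in this way all have level $N$. Moreover,
\begin{equation}
G_N/\Gamma_0(N)\cong H\times(\Z/2\Z)^s\;,\label{eq:group}
\end{equation}
where $s$ is the number of odd primes dividing $N$. The group $H$ is trivial, $\Z/2\Z$, $S_3$ or dihedral of order $8$ according as the $2$-adic valuation $v_2(N)$ is $0$, $1$, $2$ or at least $3$.
\end{theorem}

Thus $\Sigma(f)$ is found by testing at most $2^{s+4}$ explicit substitutions on the exponents. The shift and $V$ are both needed for this. By Eqs.(\ref{eq:two}) and (\ref{eq:three}), the unbroken groups of
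\begin{equation}
\frac{\eta(\tau)\eta(6\tau)^3}{\eta(3\tau)\eta(12\tau)}\qquad\text{and}\qquad
\frac{\eta(\tau)\eta(9\tau)\eta(6\tau)^4}{\eta(2\tau)\eta(18\tau)}
\end{equation}
contain $T^{1/2}W_3$ and $VW_2$, respectively. Positivity of the exponents removes such symmetries.

\begin{theorem}\label{th:prod}
Let $f$ be an $\eta$ product of level $N$. Then
\begin{equation}
\Sigma(f)\cap PSL(2,\Z)=\Gamma_0(N)\;.
\end{equation}
If $f$ is primitive, $\Sigma(f)$ is generated by $\Gamma_0(N)$ and those $W_Q$ which preserve the exponents. Every extension of $\Gamma_0(N)$ by Atkin-Lehner involutions occurs in this way.
\end{theorem}

For a subgroup $\Gamma$ of finite index in $PSL(2,\Z)$, the statement that $\psi_\Gamma$ has the symmetry $\Gamma$ can be read in three ways, and we treat all of them.
\begin{enumerate}
\item $\Gamma$ is {\it admissible} if $\Gamma\subset\Sigma(\psi_\Gamma)$. This says that $\psi_\Gamma$ is modular on $\Gamma$ with some multiplier.
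\item $\Gamma$ is a {\it projective vacuum} if it is the whole stabilizer of the ray of $\psi_\Gamma$ in $PSL(2,\Z)$.
\item $\Gamma$ is a {\it strict vacuum} if it is the whole stabilizer in $PSL(2,\Z)$ of the form $\psi_\Gamma^\rho$, with no multiplier allowed. Here $\rho=4/(4,t)$ is the least exponent which makes the weight even.
\end{enumerate}
For the weights $2n$ of the model we have $\rho=1$. For other weights, the center of the metaplectic group acts through the $\rho$-th roots of unity, so the stabilizer of $\psi_\Gamma^\rho$ is the image of the metaplectic stabilizer of $\psi_\Gamma$.

Let $\mu_N=N\prod_{p\mid N}(1+1/p)$ and $t_N$ be the index and the number of cusps of $\Gamma_0(N)$.

\begin{theorem}\label{th:vac}
Let $\Gamma$ have finite index in $PSL(2,\Z)$, and let $N$ be the least common multiple of its cusp widths.
\begin{enumerate}
\item[(a)] $\Gamma$ is admissible if and only if $\Gamma\subset\Gamma_0(N)$.
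\item[(b)] $\Gamma$ is a projective vacuum if and only if $\Gamma=\Gamma_0(N)$. Every $N$ occurs, and $\Sigma(\psi_\Gamma)$ is then generated by $\Gamma_0(N)$ and the $W_p$ for the primes $p\,\|\,N$.
\item[(c)] $\Gamma$ is a strict vacuum if and only if $\Gamma=\Gamma_0(N)$ and
\begin{equation}
6\cdot(4,t_N)\ \ \text{divides}\ \ \prod_{p\mid N}(p+1)\;.\label{eq:crit}
\end{equation}
\end{enumerate}
\end{theorem}

We prove these theorems first, and then return to the dimensionality, the genus and the gauge symmetries of the model.

\head{On the orders at the cusps.}

\begin{lemma}\label{lem:rat}
Every duality is represented by a rational matrix.
\end{lemma}

\begin{proof}
The group $\Sigma(f)$ is closed in $PSL(2,\R)$. Its Lie algebra is stable under $\Gamma_0(N)$, which is Zariski dense, so it is $0$ or $sl(2,\R)$. In the second case $f(\tau+x)\doteq f(\tau)$ for all real $x$. This is impossible, since $f=q^\alpha(1-r_hq^h+\cdots)$, where $h$ is the least index with $r_h\neq0$.

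Hence $\Sigma(f)$ is discrete. It contains the lattice $\Gamma_0(N)$ with finite index, so its set of parabolic fixed points is $\PP^1(\Q)$. A duality $g$ from $f$ to $f'$ satisfies $\Sigma(f')=g^{-1}\Sigma(f)g$. It therefore preserves $\PP^1(\Q)$ and is rational.
\end{proof}

We now record the orders at the cusps on the trees of $p$-adic lattices.\cite{S} The description of $\Gamma_0(N)$ and its extensions as stabilizers of finite configurations of lattices follows Conway.\cite{C} What we have to show is how far the function $f$ determines its configuration.

The vertices of the tree at $p$ are the classes $[M]=\Q_p^\times GL(2,\Z_p)M$ with $M\in GL(2,\Q_p)$. Each vertex has $p+1$ neighbors, and $GL(2,\Q_p)$ acts on the right. The vertices $x_i=[\diag(p^i,1)]$ form a line. For a nonzero column vector $v\in\Q_p^2$ put
\begin{equation}
\omega_{[M]}(v)=|\det M|_p\,\|Mv\|_p^{-2}\;,
\end{equation}
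with the maximum norm. This is the Poisson kernel of the tree in homogeneous form. Let $E_p$ be the real span of these functions. The action $(Fg)(v)=|\det g|_pF(gv)$ satisfies $\omega_xg=\omega_{xg}$.

For $v=(v_1,v_2)^{\mathrm T}$, the ratio $\omega_{x_1}/\omega_{x_0}$ is $p$ if $|v_2|_p<|v_1|_p$ and is $1/p$ otherwise. Translating this by the group, we see that for any neighbors $x,y$ the ratio $\omega_y/\omega_x$ equals $p$ on a disc $C(x,y)\subset\PP^1(\Q_p)$ and equals $1/p$ on the complement, which is $C(y,x)$. For fixed $x$ the $p+1$ discs $C(x,y)$ partition $\PP^1(\Q_p)$. It follows that
\begin{equation}
\sum_{y\sim x}\omega_y=(p+1)\,\omega_x\label{eq:harm}
\end{equation}
and
\begin{equation}
C(x,y)=\bigsqcup_{z\sim y,\ z\ne x}C(y,z)\;.\label{eq:nest}
\end{equation}
Multiplying ratios along a path and using Eq.(\ref{eq:nest}), we obtain the following rule.
\begin{equation}
\begin{gathered}
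\text{If $z=y$, or $z$ is on the $x$-side of the edge $xy$,}\\
\text{then $\omega_z/\omega_x$ is constant on $C(x,y)$.}
\end{gathered}\label{eq:rule}
\end{equation}

Let $y_0,\dots,y_a$ be a path with $a\ge1$, let $z$ be a neighbor of $y_1$ off the path, and let $F=\sum R_i\omega_{y_i}$. The function $F/\omega_{y_1}$ is constant on $C(y_1,y_0)$ and on $C(y_1,z)$. The terms with $i\ge1$ contribute equally to the two constants; for $i\ge2$ this holds because both discs lie in $C(y_2,y_1)$. Therefore
\begin{equation}
\frac{F}{\omega_{y_1}}\bigg|_{C(y_1,y_0)}-\frac{F}{\omega_{y_1}}\bigg|_{C(y_1,z)}=\Bigl(p-\frac1p\Bigr)R_0\;.\label{eq:jump}
\end{equation}
By induction on $a$, the functions $\omega_y$ along a path are linearly independent.

Given quotients $f,f'$ and a rational matrix $g$ of positive determinant, choose a finite set $S$ of primes containing the divisors of both levels and all $p$ with $g\notin GL(2,\Z_p)$. Put
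\begin{equation}
D_f=\sum_hr_h\bigotimes_{p\in S}\omega_{x_{v_p(h)}}\ \in\ \bigotimes_{p\in S}E_p\;.
\end{equation}

\begin{lemma}\label{lem:tensor}
If $f$ and $f'$ have the same weight, then $f|g\doteq f'$ if and only if $D_fg=D_{f'}$.
\end{lemma}

\begin{proof}
Let $\sigma\in SL(2,\Z)$ have first column $v$, and let $M$ be rational with $\det M>0$. Write $M\sigma=\sigma'\mat{\alpha}{\beta}{0}{\delta}$ with $\sigma'\in SL(2,\Z)$ and $\alpha>0$. Then $\|Mv\|_p=|\alpha|_p$ for all $p$. The leading exponent of $\eta|M\sigma\doteq\eta((\alpha\tau+\beta)/\delta)$ is, by the product formula,
\begin{equation}
\frac{\alpha^2}{24\det M}=\frac1{24}\prod_p\omega_{[M]}(v)\;.\label{eq:order}
\end{equation}
For diagonal $M$ this is the usual formula for the order at a cusp.\cite{L} We apply it to $M=\diag(h,1)g$, for which the factors with $p\notin S$ equal $1$. The order of $f|g$ at the cusp $\sigma\infty$ is thus $(D_fg)(v,\dots,v)/24$.

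After division by $\bigotimes\omega_{x_0}$, our tensors are locally constant functions on $\prod_{p\in S}\PP^1(\Q_p)$, and $\PP^1(\Q)$ is dense in this product. So $D_fg=D_{f'}$ holds exactly when $f|g$ and $f'$ have the same order at every cusp. In that case $((f|g)/f')^{24}$ is a function without zeros or poles on a compact modular curve, and is constant. The converse is clear.
\end{proof}

Let $U_p(f)\subset E_p$ be the space of contractions of $D_f$ with linear functionals on the other tensor factors. By linear independence along paths,
\begin{equation}
U_p(f)=\mathrm{span}\Bigl\{\sum_ir_{p^iu}\,\omega_{x_i}\ :\ p\nmid u\Bigr\}\;.\label{eq:U}
\end{equation}
By Lemma \ref{lem:tensor}, a duality $g$ from $f$ to $f'$ satisfies $U_p(f)g=U_p(f')$ for every $p$.

\head{On the paths in the trees.}

We say that a subspace $U\subset E_p$ {\it fills} the path $y_0,\dots,y_a$ if all its elements have the form $\sum R_i\omega_{y_i}$ and neither $R_0$ nor $R_a$ vanishes identically on $U$. The filling is {\it degenerate} if $p=2$, $a=2$ and $R_0=R_2$ on $U$. Because of the relations (\ref{eq:harm}), one space can fill several paths. The next lemma limits this ambiguity.

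\begin{lemma}\label{lem:path}
Suppose that $U$ fills two paths $I$ and $J$, both nondegenerately. Then they have the same length $a$. If their vertex sets differ, one of the following holds.
\begin{enumerate}
\item[(i)] $p=2$, $a\ge2$, and $I$ and $J$ have the same interior vertices.
\item[(ii)] $p=3$, $a=2$, the paths have the same midpoint and no common end, and the two end coefficients along $I$ agree on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an oriented edge $(x,y)$ {\it flat} if $F/\omega_x$ is constant on $C(x,y)$ for every $F\in U$. The constant is then a linear functional $\lambda_{xy}$ on $U$. These notions depend only on $U$.

Write $I=(y_0,\dots,y_a)$. Eqs.(\ref{eq:rule}), (\ref{eq:nest}) and (\ref{eq:jump}) give, in this order, three facts.
\begin{enumerate}
\item[(F1)] The edge $(x,y)$ is flat if its $y$-side contains no vertex of $I$ except possibly $y$.
\item[(F2)] If $(x,y)$ is flat, then all $(y,z)$ with $z\ne x$ are flat and have the same functional.
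\item[(F3)] If $a\ge1$ and $z\notin I$ is a neighbor of $y_1$, then $\lambda_{y_1y_0}-\lambda_{y_1z}=(p-1/p)R_0\neq0$. The corresponding statement holds at the other end.
\end{enumerate}

Consider the edges for which neither orientation is flat. By (F1) they are among the $y_iy_{i+1}$ with $1\le i\le a-2$. Conversely, if $(y_{i+1},y_i)$ were flat for such an $i$, then $(y_2,y_1)$ would be flat by (F2), and (F2) would contradict (F3). The opposite orientation is excluded at the other end. Hence $U$ decides whether $a\ge3$, and in that case it determines $a$ and the interior vertices.

For $a\le2$, call a vertex {\it central} if all edges leaving it are flat. If $a=0$, then $y_0$ and its neighbors are central by (F1), so there are at least four central vertices. In this case $U=\R\omega_{y_0}$ determines $y_0$. If $a=1$, both $y_0$ and $y_1$ are central. If $a=2$, the midpoint $y_1$ is central.

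For $a=1,2$ there is no further central vertex $x$. Indeed, let $z$ be the neighbor of $y_1$ in the direction of $x$. By (F2) the edge $(z,y_1)$ is flat, and the $p$ functionals $\lambda_{y_1u}$ with $u\ne z$ coincide. If $a=1$, we may reverse $I$ so that $z\ne y_0$. Then $y_0$ and a vertex off $I$ both occur among these $u$, contrary to (F3). If $a=2$, an end of $I$ occurs among them, so by (F3) no vertex off $I$ does. This forces $p=2$ and $\lambda_{y_1y_0}=\lambda_{y_1y_2}$. By (F3) we get $R_0=R_2$, which was excluded.

So $U$ always determines $a$. It determines the whole path for $a\le1$ and the interior for $a\ge2$. This settles $p=2$.

Let $p\ge3$. If $a\ge3$, consider the $p$ neighbors of $y_1$ other than $y_2$. By (F3), the $p-1\ge2$ of them off $I$ share one functional and $y_0$ has another. This determines $y_0$, and likewise $y_a$.

If $a=2$, sort the $p+1$ neighbors of the midpoint by their functionals. The $p-1$ neighbors off $I$ form one class, and so do those off $J$. If $I\ne J$, these classes are disjoint, so $2(p-1)\le p+1$ and $p=3$. The second class is then $\{y_0,y_2\}$, and (F3) gives $R_0=R_2$.
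\end{proof}

\begin{lemma}\label{lem:pos}
For $F\in E_p$ there is at most one path, up to reversal, along which $F=\sum R_i\omega_{y_i}$ with all $R_i\ge0$ and $R_0,R_a>0$.
\end{lemma}

\begin{proof}
Let $I$ and $J$ be two such paths, and put $U=\R F$. Suppose that both fillings are nondegenerate and $I\ne J$. By Lemma \ref{lem:path}, some common interior vertex $y$ has a neighbor $u$ which is an end of $I$ and is off $J$, and a neighbor $u'$ which is an end of $J$ and is off $I$. Then (F3) for $I$ gives $\lambda_{yu}(F)>\lambda_{yu'}(F)$, while (F3) for $J$ gives the opposite inequality.

Suppose that the filling of $I$ is degenerate, and let $z$ be the third neighbor of $y_1$. By Eq.(\ref{eq:harm}),
\begin{equation}
F=(R_1+3R_0)\,\omega_{y_1}-R_0\,\omega_z\;.
\end{equation}
By Lemma \ref{lem:path}, the edge $y_1z$ is the only path which $U$ fills nondegenerately. One of its coefficients is negative, so it is not $J$. Hence the filling of $J$ is also degenerate and leads to the same edge. The signs distinguish $y_1$ from $z$, and so $J=I$.
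\end{proof}

\head{On the unbroken groups.}

Fix $N$, and let $I_p$ be the path $x_0,\dots,x_a$ with $a=v_p(N)$. We need the action of the following rational matrices of positive determinant.

A matrix fixes $x_0$ in every tree exactly when it lies in $PSL(2,\Z)$. It then fixes $x_i$, for $i\ge0$, exactly when $p^i$ divides its lower left entry. Hence $\Gamma_0(N)$ is the pointwise stabilizer of all the $I_p$.

The matrix $W_Q$ fixes $I_p$ pointwise for $p\nmid Q$. It reverses $I_p$ for $p\mid Q$, since for $0\le i\le a$
\begin{equation}
p^{-i}\,\diag(p^i,1)\,W_Q\,\diag(p^{i-a},1)=\begin{pmatrix}p^{i-a}Q\alpha&\beta\\p^{-a}N\gamma&p^{-i}Q\delta\end{pmatrix}\in GL(2,\Z_p)\;.\label{eq:W}
\end{equation}

We have $\diag(h,1)T^x=T^{hx}\diag(h,1)$. Hence, in the tree at $p$, the shift $T^{1/p}$ fixes $x_i$ for $i\ge1$ and permutes cyclically the $p$ neighbors of $x_1$ other than $x_2$. In the other trees it fixes all $x_i$ with $i\ge0$.

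Finally let $9\,\|\,N$. For $Q=9$, $p=3$ and $i=1$, the matrix (\ref{eq:W}) has determinant $1$. So $W_9$ acts on the four neighbors $x_0,x_2,z,z'$ of $x_1$ through $PSL(2,\Z/3\Z)\cong A_4$. It exchanges $x_0$ and $x_2$, and is therefore $(x_0\,x_2)(z\,z')$. Its conjugate $V$ by a $3$-cycle is a different double transposition, so $V$ exchanges the pairs $\{x_0,x_2\}$ and $\{z,z'\}$. It fixes $I_p$ pointwise for $p\ne3$.

Eq.(\ref{eq:harm}), at $p=2$ and $p=3$ respectively, now gives
\begin{equation}
\begin{gathered}
\omega_{x_0}T^{1/2}=3\omega_{x_1}-\omega_{x_0}-\omega_{x_2}\;,\\
(\omega_{x_0}+\omega_{x_2})V=4\omega_{x_1}-\omega_{x_0}-\omega_{x_2}\;.
\end{gathered}
\end{equation}
With Lemma \ref{lem:tensor}, these facts prove the three rules stated before Theorem \ref{th:dual}.

\begin{proof}[Proof of Theorem \ref{th:dual}]
If $4\mid N$, let $\widehat I_2$ consist of $I_2$ and all neighbors of $x_1$ and $x_{a-1}$. In all other cases put $\widehat I_p=I_p$. For $a=2$ the tree $\widehat I_2$ is a star with three leaves, with automorphism group $S_3$. For $a\ge3$ it is a path with a pair of leaves attached at each end, and its automorphism group is dihedral of order $8$. In both cases the group is generated by the reversal of $I_2$ and the exchange induced by $T^{1/2}$.

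The group $\Gamma_0(N)$ also fixes the added leaves, so it is the pointwise stabilizer of all the $\widehat I_p$. By the actions described above, $G_N$ preserves every $\widehat I_p$ and maps onto $\prod_p\mathrm{Aut}(\widehat I_p)$. This proves Eq.(\ref{eq:group}). It also shows that $G_N$ is the group of all rational matrices of positive determinant which preserve every $\widehat I_p$.

By Eq.(\ref{eq:U}), a quotient is reduced of level $N$ exactly when its space $U_p$ fills $I_p$ nondegenerately for every $p$. Let $g$ be a duality from $f$ to a reduced quotient $f'$ with paths $I'_p$. It is rational by Lemma \ref{lem:rat}, and $U_p(f)$ fills both $I_p$ and $I'_pg^{-1}$ nondegenerately. By Lemma \ref{lem:path} the lengths agree, so $f'$ has level $N$.

If case (ii) of that lemma does not occur, $g$ preserves every $\widehat I_p$ and lies in $G_N$. If it occurs, Eq.(\ref{eq:nine}) holds and $I_3g^{-1}=\{z,x_1,z'\}=I_3V^{-1}$. Then $V^{-1}g$ preserves every $\widehat I_p$, so $g\in VG_N$.

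Conversely, each generator of $G_N$ carries reduced quotients of level $N$ to reduced quotients of level $N$, and so does $V$ when Eq.(\ref{eq:nine}) holds. For $W_Q$ this is clear. The matrices $T^{1/2}$ and $V$ change only $U_2$ and $U_3$, respectively. They preserve the end coefficients up to sign, except for $T^{1/2}$ when $4\,\|\,N$. In that case Eq.(\ref{eq:two}) permutes $R_0$, $R_2$ and $R_0-R_2$ up to sign, and being reduced means that none of these three vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prod}]
Let $h_0$ be the greatest common divisor of the $h$ with $r_h>0$, and let $J_p$ be the path from $x_{v_p(h_0)}$ to $x_{v_p(N)}$. Take $g\in\Sigma(f)$. In the identity $D_fg=D_f$, evaluate all tensor factors except the $p$-th at fixed vectors. The functions $\omega_x$ are positive, so we obtain one element of $E_p$ with expressions as in Lemma \ref{lem:pos} along both $J_pg$ and $J_p$. Hence $J_pg=J_p$ for every $p$.

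If $g\in PSL(2,\Z)$, it fixes $x_0$. It then fixes the vertex of $J_p$ farthest from $x_0$, which is $x_{v_p(N)}$. So $g\in\Gamma_0(N)$.

If $f$ is primitive, then $J_p=I_p$, and any $g\in\Sigma(f)$ fixes or reverses each of these paths. So $g\in\Gamma_0(N)W_Q$ for some $Q$. This coset lies in $\Sigma(f)$ exactly when $W_Q$ preserves the exponents.

Lastly, let $X$ be a subgroup of the group of all $Q\,\|\,N$ under the law $QQ'/(Q,Q')^2$. The exponents of $\prod_{Q\|N}\eta(Q\tau)\prod_{Q\in X}\eta(Q\tau)$ are preserved by $W_Q$ exactly for $Q\in X$.
\end{proof}

We remark that a holomorphic function of constant modulus is constant. Theorem \ref{th:dual} therefore also gives all M\"obius equivalences, up to additive constants, among the functions $\log((\mathrm{Im}\,\tau)^{k/2}|f|)$ of a given weight. The $R^2$ couplings of \cite{PV} are of this form.

\head{On the self-consistent vacua.}

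We recall the cusps of $\Gamma_0(N)$. For $c\mid N$ put $\nu=(c,N/c)$. There are $\varphi(\nu)$ cusps $x/c$ with denominator $c$. Each has width $w=N/(c^2,N)$, and its stabilizer is generated by a matrix with lower right entry $1+xN/\nu$. The multiset of widths is multiplicative in $N$, and
\begin{equation}
t_{p^{2b+1}}=2p^b\quad(b\ge0)\;,\qquad t_{p^{2b}}=p^{b-1}(p+1)\quad(b\ge1)\;.\label{eq:t}
\end{equation}
We also use Wohlfahrt's theorem: a congruence subgroup of $PSL(2,\Z)$ whose cusp widths all divide $N$ contains $\Gamma(N)$.\cite{W}

\begin{proof}[Proof of Theorem \ref{th:vac}]
The product $\psi_\Gamma$ has level $N$, so Theorem \ref{th:prod} gives (a) and the equivalence in (b). The widths of $\Gamma_0(N)$ divide $N$ and include $1$ and $N$. Hence every $N$ occurs and the state is primitive.

The group $\Gamma_0(p^a)$ has one cusp of width $p^a$ and $p^{\lfloor a/2\rfloor}$ cusps of width $1$. For the state of $\Gamma_0(N)$ we therefore have $r_1/r_Q=\prod_{p^a\|Q}p^{\lfloor a/2\rfloor}$, and $W_Q$ can preserve the exponents only if $Q$ is squarefree. Each $W_p$ with $p\,\|\,N$ does preserve them. This completes (b).

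We turn to (c). Let $\xi$ be the character by which $\Gamma_0(N)$ acts on $\psi_\Gamma^\rho$. By Theorem \ref{th:prod}, $\Gamma$ is a strict vacuum exactly when $\Gamma=\ker\xi$.

For $\gamma=\mat{*}{b}{c}{d}\in SL(2,\Z)$ with $d>0$ prime to $6$, the classical transformation law of $\eta$ (see \cite{Koh}) reduces to
\begin{equation}
\eta(\gamma\tau)=\Bigl(\frac cd\Bigr)\,i^{(d-1)/2}\,\ee\Bigl(\frac{d(b-c)}{24}\Bigr)(c\tau+d)^{1/2}\eta(\tau)\;,
\end{equation}
with the Jacobi symbol and the principal square root. The matrices of this kind in $\Gamma_0(N)$ include $T$ and generate the group, since any element can be brought to this form by a power of $T$ on the right. The number $\rho t$ of factors is divisible by $4$, so on these generators
\begin{equation}
\xi(\gamma)=\Bigl(\frac Pd\Bigr)\,\ee\Bigl(\frac{d\,(Ab-Bc/N)}{24}\Bigr)\;,\label{eq:xi}
\end{equation}
where
\begin{equation}
A=\rho\sum_ih_i\;,\qquad B=\rho\sum_i\frac N{h_i}\;,\qquad P=\prod_ih_i^\rho\;.
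\end{equation}

{\it Step 1: a strict vacuum has index at most $2$ in $\Gamma_0(N)$.} Let $\Gamma=\ker\xi$, and let $m$ be the order of $\xi$. Then $A=\rho m\mu_N$. The width of $\Gamma$ at $0$ divides $N$, so $\mat10N1\in\Gamma$ and
\begin{equation}
24\mid B\;.\label{eq:B}
\end{equation}
The width $e$ of $\Gamma$ at $\infty$ is the order of $\xi(T)$, that is, $e=24/(24,A)$. It divides $N$ and $m$, and hence $A$. By the formula for $e$, neither $3$ nor $4$ can divide both $e$ and $A$. So $e\le2$. Eqs.(\ref{eq:xi}) and (\ref{eq:B}) then give $m\le2$.

Suppose that $m=2$. A cusp of $\Gamma_0(N)$ of width $w$ either splits into two cusps of width $w$ or ramifies to one of width $2w$. It splits exactly when $\xi$ is trivial on its stabilizer, and it must split if $2w\nmid N$.

{\it Step 2: the case $m=2$, $e=2$ is impossible.} Here $N$ is even and $A\equiv4\pmod8$, so $v_2(\rho\mu_N)=1$. There are three possibilities.

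If $N=2$ and $\rho=2$, the widths of $\Gamma$ are $2,2,2$. Then $t=3$ and $\rho=4$, a contradiction.

If $N=4$ and $\rho=1$, the widths are $4,4,2,2$ or $4,4,2,1,1$. The first list has $B=6$, contrary to Eq.(\ref{eq:B}). The second has $t=5$, contrary to $\rho=1$.

The last possibility is $N=2p^a$ with $p\equiv1\pmod4$ and $\rho=1$. The $t_{p^a}$ cusps with odd denominator have even width, and they split. Consider one of the $t_{p^a}$ cusps with even denominator $c$, whose width $w$ is odd. By Eq.(\ref{eq:order}), the value of $\xi$ on a generator of its stabilizer is $\ee(\frac w{24}\sum_i(h_i,c)^2/h_i)$. Odd squares are $1$ modulo $8$, so in $\Z_2$
\begin{equation}
\sum_i\frac{(h_i,c)^2}{h_i}\equiv\sum_ih_i=A\equiv4\pmod8\;.
\end{equation}
All these cusps therefore ramify. By Eq.(\ref{eq:t}), $t=3t_{p^a}\equiv2\pmod4$, contrary to $\rho=1$.

{\it Step 3: the case $m=2$, $e=1$ is impossible.} Now $\xi(\gamma)=(\frac Pd)$ on the generators. Thus $P$ is not a square, so $\rho=1$ and $4\mid t$. By Eq.(\ref{eq:xi}), $\Gamma$ contains $\Gamma(24N)$. By Wohlfahrt's theorem it contains $\Gamma(N)$, and it contains $T$. Hence $\xi$ depends only on $d$ modulo $N$. It follows that $\xi(\gamma)=\varepsilon(d)$ on all of $\Gamma_0(N)$, where $\varepsilon$ is the character of the real field $\Q(\sqrt P)$, and that the conductor $\mathfrak f$ of $\varepsilon$ divides $N$.

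Modulo squares, $P$ is the product of $2w$ over the ramified cusps. By Eq.(\ref{eq:order}), ramification depends only on the denominator. The denominators with $\nu\ge3$ contribute a square, because $\varphi(\nu)$ is even. The cusps with $\nu=1$ split. On every cusp with $\nu=2$ the character has the same value $\varepsilon(1+N/2)$. Since $P$ is not a square, cusps with $\nu=2$ exist and all of them ramify. In particular $\mathfrak f\nmid N/2$, so $v_2(N)=v_2(\mathfrak f)\in\{2,3\}$. Let $M$ be the odd part of $N$, with $s$ prime factors.

If $N=8M$, the cusps with $\nu=2$ have widths $u$ and $2u$ for $u\,\|\,M$. Then $P$ is $2^{2^s}$ times a square, so $s=0$. This gives $N=8$ and $t=2\cdot4-2=6$, a contradiction.

If $N=4M$, these cusps have the widths $u\,\|\,M$, and $P$ is $\prod_{u\|M}2u$ times a square. For $s\ge2$ this is a square. For $s=0$ it gives $\mathfrak f=8$, which does not divide $N$. So $M=p^a$ with $a$ odd, and $\mathfrak f=4p$. The entry $1+xN/\nu$ is always $1$ modulo $p$. Modulo $4$ it is $3$ if $v_2(c)=1$ and is $1$ otherwise. Hence exactly $t_M$ of the $3t_M$ cusps ramify. Then $t=5t_M\equiv2\pmod4$, again a contradiction.

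{\it Step 4: the criterion.} We have shown that a strict vacuum equals $\Gamma_0(N)$. It remains to decide when $\xi$ is trivial for $\Gamma=\Gamma_0(N)$. Put $\Pi=\prod_{p\mid N}(p+1)$. We have $B=\rho\beta_N$, where $\beta_N=\sum_iN/h_i$ is multiplicative in $N$.

Let $\ell$ be $3$ or $8$. If $p\nmid\ell$, then $p^2\equiv1\pmod\ell$, and so
\begin{equation}
\beta_{p^a}\equiv p^a\mu_{p^a}=p^{2a-1}(p+1)\pmod\ell\;.
\end{equation}
If $p\mid\ell$, both $\beta_{p^a}$ and $p+1$ are $1$ modulo $p$, and are units modulo $\ell$. Thus $\beta_N$ is a unit multiple of $\Pi$ modulo $24$. The necessary condition (\ref{eq:B}) becomes $24\mid\rho\Pi$, which is Eq.(\ref{eq:crit}). It implies $24\mid A$, because $\Pi$ divides $\mu_N$.

By Eq.(\ref{eq:xi}), the condition is sufficient once we know that $P$ is a square. This is clear for $\rho>1$. Let $\pi_N$ be the product of the widths, so that $\pi_N=\prod_{p^a\|N}\pi_{p^a}^{\,t_{N/p^a}}$. For even $a$ all widths of $\Gamma_0(p^a)$ are squares. For odd $a$, exactly half of them are odd powers of $p$ and the others equal $1$. So if $\pi_N$ is not a square, then for some $p$ both $t_{p^a}/2$ and $t_{N/p^a}$ are odd. In that case $t_N\equiv2\pmod4$ and $\rho=2$. Hence $P=\pi_N^\rho$ is always a square.
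\end{proof}

\head{On the division of the 24 dimensions and the genus.}

We now impose the numerical requirement of the model.

\begin{corollary}\label{cor}
Let $\Gamma$ have index $24n$, and let $\psi_\Gamma$ have weight $2n$.
\begin{enumerate}
\item[(a)] The projective vacua are the $\Gamma_0(N)$ with $N=14,15,24,32,36$.
\item[(b)] The strict vacua are $\Gamma_0(14)$ and $\Gamma_0(15)$, with the states
\begin{equation}
\eta(\tau)\eta(2\tau)\eta(7\tau)\eta(14\tau)\;,\qquad\eta(\tau)\eta(3\tau)\eta(5\tau)\eta(15\tau)\;.\label{eq:final}
\end{equation}
\item[(c)] For $n=1$, these two groups are the only admissible congruence groups.
\item[(d)] For any $n$, at most two primes divide the level of the state of an admissible group.
\end{enumerate}
\end{corollary}

\begin{proof}
The hypothesis says that $\mu/t=6$ and $24\mid\mu$. The mean width $\kappa_N=\mu_N/t_N$ is multiplicative. By Eq.(\ref{eq:t}), $\kappa_{p^{2b}}=p^b$ and $\kappa_{p^{2b+1}}=p^b(p+1)/2$. If $\Gamma$ has index $m$ in $\Gamma_0(N)$, then $\mu=m\mu_N$ and $t\le mt_N$. Every admissible group therefore satisfies
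\begin{equation}
\frac\mu t\ \ge\ \kappa_N\ \ge\ \prod_{p\mid N}\frac{p+1}2\;.\label{eq:mean}
\end{equation}
For three or more primes the right side is at least $9$. This proves (d).

The prime powers with $\kappa\le6$ are as follows.
\begin{equation}
\begin{array}{c|cccccc}
p^a&2&3,\,4&5,\,8,\,9&7,\,16&25&11,\,27,\,32\\\hline
\kappa&3/2&2&3&4&5&6
\end{array}
\end{equation}
So $\kappa_N=6$ exactly for $N=11,14,15,20,24,27,32,36$. The indices are $12$, $24$, $24$, $36$, $48$, $36$, $48$, $72$, which gives (a). For the five levels in (a), the product $\prod(p+1)$ is $24,24,12,3,12$, and Eq.(\ref{eq:crit}) gives (b).

For (c) we have $m\mu_N=24$, $t=4$ and $N>1$. The cusp $0$ of $\Gamma_0(N)$ has width $N$, so it splits into $m$ cusps. Hence $4\ge m+t_N-1$, and $m\le3$. If $m=3$, then $N=7$ and the widths would be $7,7,7,3$, which do not all divide $7$. If $m=2$, then $N\in\{6,8,9,11\}$, and $t_N\le3$ leaves $N=11$. By Wohlfahrt's theorem $\Gamma$ would contain $\Gamma(11)$, whose index in $\Gamma_0(11)$ is the odd number $55$. So $m=1$, and (a) gives $N=14$ or $15$.
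\end{proof}

The forms (\ref{eq:final}) are themselves well known, and both are in the list of \cite{DKM}. The corollary shows that under each of the three readings of self-consistency, the only divisions of the $24$ spatial dimensions allowed by the requirements of \cite{K} are
\begin{equation}
24=1+2+7+14\;,\qquad24=1+3+5+15\;.
\end{equation}

The model also prefers a low genus, and we can impose this without any condition on the weight. It is classical that $X_0(N)$ has genus $0$ exactly for $N\le10$ and $N=12,13,16,18,25$. It has genus $1$ exactly for $N=11$, $14$, $15$, $17$, $19$, $20$, $21$, $24$, $27$, $32$, $36$, $49$. Applying Eq.(\ref{eq:crit}) to these lists, we find that $\Gamma_0(12)$ is the only strict vacuum among all subgroups of genus $0$. Its state
\begin{equation}
\eta(\tau)^2\eta(3\tau)^2\eta(4\tau)\eta(12\tau)
\end{equation}
has weight $3$, and its index is $24$ although this was not assumed. In genus $1$ the strict vacua are the $\Gamma_0(N)$ with $N=11,14,15$. The four groups $\Gamma(4)$, $\Gamma_0(3)\cap\Gamma(2)$, $\Gamma_1(7)$ and $\Gamma_1(8)$ of \cite{HM} are admissible. They are not vacua, since each is a proper subgroup of its $\Gamma_0(N)$.

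\head{On the number of gauge symmetries.}

In \cite{K}, prime ideals of $\Z$ stand for independent gauge symmetries, and an ideal contained in two others stands for their unification. Let us attach to a state the prime ideals which contain some $h_i\Z$. Each of the states (\ref{eq:final}) then has two independent symmetries, unified by $14\Z=2\Z\cap7\Z$ or by $15\Z=3\Z\cap5\Z$.

With this reading, Corollary \ref{cor}(d) shows that three independent symmetries are incompatible with weight $2n$ and index $24n$, even for noncongruence groups and arbitrary multipliers. By Theorem \ref{th:vac}(a) and Eq.(\ref{eq:mean}), they require $\mu\ge72$, $t\ge8$ and $\mu/t\ge9$. All three bounds are attained by $\Gamma_0(30)$, which is a strict vacuum with the weight $4$ state $\prod_{h\mid30}\eta(h\tau)$.

The theorems of this note are statements about the modular forms of the model. That these forms solve the Kugo-Ojima physical state condition, and that ideals describe gauge interactions, remain proposals of \cite{K}. None of our proofs depends on them.

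\end{document}
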